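# A Size-Change Principle for Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Type systems for complexity, with or without declassification, give sufficient conditions for polynomial time. On while programs they also need an undecidable hypothesis, such as termination or aperiodicity. We replace both by one condition that is decidable, and exact for the size abstraction of a program. In this abstraction a step may decrement, copy, increment or add values, or apply a polynomial operator or an oracle. Control flow is arbitrary and no loop bound is supplied.

We prove that the abstraction is polynomially bounded if and only if no set of variables can *boost* itself. Otherwise it has runs of cost $2^{N^{\Omega(1)}}$. The same condition decides second-order polynomial time. It is PSPACE-complete, and checkable in polynomial time for a fixed number of variables. The accepted programs compute exactly FP and, with oracles, exactly BFF. The result is sharp: if declassification is modelled by an exact minimum of two sizes, the problem is undecidable.

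## 1 Introduction

### Motivations.

Noninterference-based type systems [M11, HP23] certify polynomial time by separating the data that may grow from the data that may control loops. Hainry, Kapron, Marion and Péchoux [HKMP24] relax this separation with a declassification construct. They characterize in this way both FP and the class BFF of basic feasible functionals.

Two weaknesses remain. First, a well-typed while program is known to be polynomial only under an undecidable hypothesis, and [HKMP24] ends by asking for more expressive checkable substitutes. Second, each relaxation is one more sufficient condition. It does not say which of the rejected flows are really dangerous.

No algorithm recognizes all polytime programs [H79], but termination analysis shows what can be hoped for. The size-change principle [LJB01] abstracts a program to the sizes of its values and then decides the abstract question exactly. For polynomial time this has been achieved when values grow but loop bounds are supplied [BJK08], and when loop bounds are implicit but values do not grow [CDZ14]. Declassification combines the two difficulties: a value grows and then controls a loop.

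The following programs, over unary numbers, show that the right answer is not a ban on cyclic flows.

```
// Listing 1                              // Listing 2
while (n>0) {                             while (m>0) {
  n := n-1; z := y; w := x; y := 0;         m := m-1; y := 1; n := l;
  while (z>0 and w>0) {                     [Listing 1];
    z := z-1; w := w-1; y := y+2            x := y
  }                                       }
}
```

In Listing 1, `y` controls the loop that increases it, and may double in each round. The program is nevertheless polynomial, because `x` caps the growth. Listing 2 resets `y` before each use, and is exponential: `y` climbs back to its cap and then raises it.

### Contributions.

We give a policy, called *tameness*, that permits every flow except those by which a set of variables boosts itself. Our results are:

- an exact criterion. A tame abstraction has a second-order polynomial bound on its running time and values (Theorem 2.7). Any other has runs of cost $2^{N^{\delta}}$ for some $\delta>0$ (Theorem 2.6). No termination or aperiodicity hypothesis is used.
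- the complexity of the criterion. It is PSPACE-complete, and decidable in polynomial time for each fixed number of variables (Theorem 2.8).
- a limit to further precision. Using both size bounds of a declassification exactly makes the problem undecidable (Theorem 2.9).
- decidable characterizations of FP and BFF (Theorem 3.1), which extend the decidable criterion of [HKMP24] (Proposition 3.2).

As in [LJB01, BJK08], completeness is relative to the abstraction. Tests are free choices, literals are treated as inputs, and the constant added by an increment is unspecified. The last point mirrors the definition of positive operators in [HKMP24].

### Application example of the principle.

Second-order polynomial time is usually enforced by a discipline on oracle calls, such as finite length revision. In our setting no separate discipline is needed. An abstraction is second-order polynomial for all oracles if and only if it is polynomial for oracles that at most double the length of their argument. One algorithm therefore serves both FP and BFF.

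### Related work.

Ben-Amram, Jones and Kristiansen [BJK08] decide polynomial growth for programs with sums, products and explicitly bounded loops. Later work adds resets [BA10], flowcharts with annotated loop bounds [BP16], and tight bounds [BH20]. These languages have no decrement, so the analysis never has to find out why a loop stops.

Colcombet, Daviaud and Zuleger [CDZ14] compute the complexity of size-change systems whose values stay below the input size. Polynomial time is also decidable for vector addition systems with states [Ler18, Zul20], which have exact increments but cannot copy or add variables. Difference constraint programs have decrements, increments and copies. Their termination is decidable without fan-in [BA08], and [SZV17] gives a sound bound analysis for them. In [HKMP22], size-change termination is combined with tiers to give a sufficient condition for BFF.

To our knowledge, no complete analysis of polynomial time was known for programs combining implicit loop bounds, copies and growth, and none at second order.

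We borrow size-change graphs from [LJB01] and the idea of acceleration from [KM69]. The soundness proof uses factorization forests [Sim90], which [BH20] applied to loop programs, and a stabilization argument in the style of [Sim94, Col13]. The undecidability proof encodes words by convex combinations, as is classical for probabilistic automata. The main new ingredient is the rule (EXP) below, with the proof that no further rule is needed.

## 2 A size-change principle for complexity

### 2.1 Size Systems

#### Syntax.

A *size system* has a set $V$ of $k$ variables, a finite set $Q$ of states with an initial state $q_0$, and finitely many transitions. A transition goes from one state to another, possibly the same. It gives each $y\in V$ exactly one *bound* $\beta_y$, of one of the forms
$$x-1,\qquad x,\qquad x+c,\qquad x+z,\qquad F(x)\qquad\qquad(x,z\in V).$$
We write $y:=\beta_y$ and omit the bounds $y:=y$.

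#### Semantics.

Fix an integer $c\ge1$ and a nondecreasing $F:\mathbb N\to\mathbb N$. A transition from $q$ to $q'$ allows a step $(q,v)\to(q',v')$, where $v,v'\in\mathbb N^V$, if $v'(y)\le\beta_y(v)$ for all $y$. In particular, a bound $x-1$ also tests that $x>0$. A *run* is a finite sequence of consecutive steps. Its *cost* is the maximum of its length and of the values in it.

*Second-order polynomials* $P(F,a)$ are built from $a$ and natural numbers by addition, multiplication and application of $F$. They are nondecreasing in $a$ and closed under substitution for $a$.

**Definition 2.1 (Feasibility).** A system is *feasible* if there is a second-order polynomial $P$ such that, for all $c,F,N$, every run from $(q_0,v)$ with $v\le N$ has cost at most $P(F,N+c)$.

From now on, $V$ contains a *clock*: a variable $\mathit{clk}$ that has the bound $\mathit{clk}+c$ in every transition and occurs nowhere else. Adding a clock preserves feasibility and infeasibility, because a clock value $X$ requires at least $(X-N)/c$ steps. Since the clock can count the steps of any run, it now suffices to bound values.

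#### Size-Change Graphs.

A *letter* $\tau$ is a transition together with a choice, in each sum, of the summand written first. The *source* $\pi_\tau(y)$ is the variable called $x$ in the five forms above. The *label* of $y$ is $\downarrow$ for the first form, $=$ for the second, and $\uparrow$ for the other three.

Let $w=\tau_1\cdots\tau_n$ be a nonempty path of letters. Following sources backwards from $y$ gives a *thread*, which starts at $\pi_w(y)=\pi_{\tau_1}\circ\cdots\circ\pi_{\tau_n}(y)$. Let $\lambda_w(y)$ be the greatest label on this thread, for the order $(=)<(\downarrow)<(\uparrow)$. The *graph* of $w$ is $G(w)=(\pi_w,\lambda_w)$. The graph of a concatenation depends only on the graphs of its factors.

In a run along $w$ from $v$ to $v'$, the label $=$ implies $v'(y)\le v(\pi_wy)$, and the label $\downarrow$ implies $v'(y)<v(\pi_wy)$.

A cycle $w$ is *idempotent* if $G(ww)=G(w)$. We then write $\mathrm{Down}(w)$ and $\mathrm{Up}(w)$ for the sets of fixed points of $\pi_w$ with label $\downarrow$ and $\uparrow$, respectively.

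### 2.2 Boosts and Tame Systems

Think of a set $H$ of variables as *large*, of size about $X$. The other variables are small, but still much larger than $\log X$. Informally, a variable is *boosted* if its thread has received an amount of order $X$.

A *move* from a position $(q,H)$ has a target state $q'$, a map $\pi:V\to V$ and a *boost* $R\subseteq V$. It leads to the position $(q',\pi^{-1}H\cup R)$. A *derivation* is a nonempty sequence of consecutive moves. Its map and boost are obtained by the composition law
$$(\pi_1,R_1)\cdot(\pi_2,R_2)=(\pi_1\circ\pi_2,\ \pi_2^{-1}R_1\cup R_2).$$
We write $(q,H)\vdash(q',\pi,R)$ if some derivation from $(q,H)$ ends in state $q'$, has map $\pi$, and has a boost containing $R$.

**Definition 2.2 (Moves).** The moves from $(q,H)$ are defined inductively.

- **(STEP)** A letter $\tau$ from $q$ to $q'$ is a move to $q'$ with map $\pi_\tau$. Its boost $r_\tau(H)$ consists of the variables whose bound is $F(x)$ with $x\in H$, or $x+z$ with $x,z\in H$.
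- **(LIN)** An idempotent cycle $w$ at $q$ with $\mathrm{Down}(w)\subseteq H$ is a move to $q$ with map $\pi_w$ and boost $\pi_w^{-1}\mathrm{Up}(w)$.
- **(EXP)** If $\pi\circ\pi=\pi$ and $(q,\pi^{-1}H\cup S)\vdash(q,\pi,S)$, there is a move to $q$ with map $\pi$ and boost $S$.

Rule (LIN) iterates a cycle about $X$ times, which is affordable when all the counters it consumes are large. In (EXP), the variables of $S$ are boosted under the *assumption* that they are large. Iterating the premise about $\log X$ times makes them grow geometrically, which discharges the assumption.

The *depth* of a derivation is the nesting depth of (EXP) in it. Induction on derivations gives two facts.

**Lemma 2.3.**
1. *(Monotonicity)* If $(q,H)\vdash(q',\pi,R)$ and $H\subseteq H'$, then $(q,H')\vdash(q',\pi,R)$, with no greater depth.
2. *(Erasure)* If $(q,H)\vdash(q',\pi,R)$, then $\pi=\pi_w$ for some path $w$ from $q$ to $q'$.

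**Definition 2.4 (Tameness).** A nonempty set $S$ is *self-boosting at $q$* if $(q,S)\vdash(q,\pi,S)$ for some $\pi$. A system is *tame* if no set is self-boosting at a state reachable from $q_0$ in the graph of transitions.

Tameness includes size-change termination: an idempotent cycle with $\mathrm{Down}(w)=\emptyset$ makes the clock self-boosting.

**Example 2.5.** Let $q$ be the head of the loop on `n` in Listing 1, with literals bounded by a read-only variable. From $(q,\{x,y\})$, the assignments make $z$ and $w$ large, and (LIN) on the inner loop boosts $y$. Going twice around the loop on `n` gives an idempotent map $\pi$ that fixes $x$. Hence (EXP) yields $(q,\{x\})\vdash(q,\pi,\{y\})$.

In Listing 1 this is harmless, since nothing boosts $x$. In Listing 2 the assignment `x := y` passes the boost to $x$, so $\{x\}$ is self-boosting.

### 2.3 Properties of Tame Systems

#### Polytime Soundness and Completeness.

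Every derivation can be realized by runs that spend only a polylogarithmic amount of the small variables. This gives completeness.

**Theorem 2.6 (Completeness).** Suppose that a system is not tame, and let $F(n)=2n$. There are $c$ and $\delta>0$ such that, for all large $N$, some run from $q_0$ with all initial values equal to $N$ has cost at least $2^{N^\delta}$.

Conversely, every run is explained by a derivation: each variable is either boosted, or gains at most a polynomial in the small variables.

**Theorem 2.7 (Soundness).** Every tame system is feasible.

Feasibility is therefore equivalent to tameness. It is also equivalent to the weaker requirement that, for $F(n)=2n$ and each fixed $c$, the cost has some polynomial bound. In particular, no system has intermediate growth such as $N^{\log N}$ as its worst case over these interpretations.

#### Complexity of the Analysis.

**Theorem 2.8 (Decidability).** Feasibility of size systems is PSPACE-complete. It is decidable in time $2^{O(k\log k)}\cdot n^{O(1)}$ for systems of size $n$ with $k$ variables.

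The upper bound rests on the fact that (EXP) never needs to be nested more than $k+1$ times.

#### Exact Declassification.

In [HKMP24], $\mathtt{declass}(x,z)$ has size $\min(|x|,|z|)$. A size system can bound it by either argument. It can also use both arguments at the price of a constant factor: a loop that decrements copies of $x$ and $z$ while incrementing $y$ adds at most $c\cdot\min(x,z)$ to $y$. This factor cannot be removed.

**Theorem 2.9 (Exact declassification).** If bounds $\min(x,z)$ are also allowed, feasibility is undecidable, even for terminating systems that do not use $F$.

## 3 Application Example: Characterizing FP and BFF

### 3.1 Abstraction of Programs

We use the while programs over words of [HKMP24], with conditionals, breaks, declassification and oracle calls. Closures are not needed. Operators are computable in polynomial time. An operator is *positive* if its output is longer than its longest argument by at most a constant. It is *polynomial* if the length of its output is polynomially bounded.

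Put a program in three-address form and add a read-only variable $u$. Its *abstraction* is the size system on its control-flow graph in which tests are free choices and assignments have the following bounds.

| Right-hand side | Bound |
|---|---|
| $x$, or a subword of $x$ | $x$ |
| $\mathtt{tl}(x)$ or $x-1$, if on every path $x$ was tested nonempty after its last assignment | $x-1$ |
| a literal or a Boolean result | $u$ |
| a positive operator on $x_1,\dots,x_n$ | $x_i+c$ |
| the concatenation of $x$ and $z$ | $x+z$ |
| a polynomial operator or oracle call on $x_1,\dots,x_n$ | $F(x_i)$ |
| $\mathtt{declass}(x,z)$ or $\mathtt{truncate}(x,z)$ | $z$ |

A row with an index $i$ gives one transition for each $i$. The operator $\mathtt{truncate}(x,z)$ cuts $x$ to the length of $z$. A program is *tame* if its abstraction is tame.

### 3.2 Tame Programs and their Properties

**Theorem 3.1.** Tame programs without oracles compute exactly the functions in FP. Tame programs with oracles compute exactly the functionals in BFF.

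By Theorem 2.6, an analysis that is sound for the abstraction cannot accept a program that is not tame. In this sense tameness is the most permissive policy. It contains the decidable criterion of [HKMP24], whose for loops we read as stopping at the latest when their counter reaches zero.

**Proposition 3.2.** Every safe for-program of [HKMP24] is tame.

The inclusion is strict. Listing 1 is tame, since its abstraction keeps $y$ below $N+cN$. It has no safe typing: `z := y` requires the level of `z` to be at most that of `y`, while the inner loop requires it to be strictly greater.

## 4 Conclusion and Future Work

Polynomial time, at first and second order, is decidable for the size abstraction of arbitrary while programs. The only obstruction is a self-boosting set of variables. Declassification may use either of its size bounds, or both up to a constant factor, but decidability is lost if it uses both exactly.

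The polynomial given by our soundness proof is far from tight. We leave open the computation of the exact degree, the treatment of literals as true constants, and the extension to recursive procedures.

## A Proof of Completeness

In this appendix $F(n)=2n$, logarithms are in base 2, and $\mathbf 1_H$ is the indicator vector of $H$. A step is *greedy* if it attains all its bounds.

**Lemma A.1 (Realization).** Let $(q,H)\vdash(q',\pi,R)$ and $0<\varepsilon\le1$. There are constants $A,d$ with the following property. Let $c\ge A$, let $X\ge A$ be real, put $\ell=(\log X)^d$, and let $s\ge2\ell$. From every $(q,v)$ with $v\ge s+X\mathbf 1_H$ there is a run to some $(q',v')$ such that

- (a) $v'(y)\ge v(\pi y)-\varepsilon X$ for all $y$;
- (b) $v'\ge s-\ell+(2-\varepsilon)X\mathbf 1_R$.

*Proof.* We argue by induction on the derivation, taking for $R$ its whole boost. In each case $A$ is chosen large enough for the stated inequalities. It does not depend on $c$, $X$ or $s$.

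*Case (STEP).* Take $d=1$ and a greedy step. Each variable receives at least the value of its source minus 1. A boosted variable receives at least $2(s+X)$.

*Concatenation of $(\pi_1,R_1)$ and $(\pi_2,R_2)$.* Apply the induction hypothesis to both parts with $\varepsilon'=\varepsilon/4$. Let $d_1,d_2$ be the exponents obtained. Put $\ell_i=(\log X)^{d_i}$ and $d=\max(d_1,d_2)+1$, so that $\ell\ge\ell_1+2\ell_2$.

By (a) and (b), the first run ends in a valuation
$$v_1\ge s-\ell_1+(1-\varepsilon')X\,\mathbf 1_{\pi_1^{-1}H\cup R_1}.$$
So the second part applies with parameters $(1-\varepsilon')X$ and $s-\ell_1$. The losses in (a) add up to at most $2\varepsilon'X$, and all final values are at least $s-\ell$. Above this level, a variable in $R_2$ has at least $(2-\varepsilon')(1-\varepsilon')X$. A variable in $\pi_2^{-1}R_1$ has at least $(2-2\varepsilon')X$. Both amounts are at least $(2-\varepsilon)X$.

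*Case (LIN).* Let the cycle $w$ have length $n$. Put $B=n+4n/\varepsilon$, $M=\lfloor\varepsilon X/n\rfloor$ and $d=1$. We may assume $c\ge B$, $\ell\ge B+2n$ and $M-1\ge\varepsilon X/(2n)$. Run $w$ greedily $M$ times, and let $v_i$ be the valuation after $i$ traversals.

We show by induction on $i$ that $v_i\ge s-n$, and that each fixed point $x$ of $\pi$ satisfies
$$v_i(x)\ge\begin{cases}v(x)-in&\text{if }x\in\mathrm{Down}(w),\\ v(x)+i(B-n)&\text{if }x\in\mathrm{Up}(w),\\ v(x)&\text{otherwise.}\end{cases}$$
Assume this for some $i<M$. During the next traversal all values stay above $s-2n\ge B$. So every step is possible, and each bound labelled $\uparrow$ adds at least $B$ to its source. This gives the displayed inequalities for $i+1$. Since $\mathrm{Down}(w)\subseteq H$ and $Mn\le X$, all fixed points have value at least $s$ in $v_i$. As $\pi y$ is a fixed point, $v_{i+1}(y)\ge v_i(\pi y)-n\ge s-n$ for all $y$.

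Finally, $v_M(y)\ge v_{M-1}(\pi y)-n\ge v(\pi y)-Mn$, which gives (a). If $\pi y\in\mathrm{Up}(w)$, then $v_M(y)\ge s+(M-1)(B-n)-n\ge s-\ell+2X$, which gives (b).

*Case (EXP).* Put $K=\pi^{-1}H$. Apply the induction hypothesis to the premise $(q,K\cup S)\vdash(q,\pi,S)$ with $\varepsilon'=\varepsilon/7$, obtaining $A',d'$. For $0\le j\le n$ define
$$X_j=(2/3)^{n-j}(1-3\varepsilon')X,$$
where $n$ is the largest integer for which $X_0\ge A'$. Then $X_0<3A'/2$ and $n\le2\log X$. Put $\ell'=(\log X)^{d'}$, $d=d'+2$ and $s_j=s-X_0-j\ell'$. We may assume $X_0+(n+1)\ell'\le\ell$ and $2\ell'\le\ell$, so that $s_j\ge2\ell'$.

We realize the premise $n+1$ times. Round $j$ uses the parameters $X_j,s_j$ and leads from $v_j$ to $v_{j+1}$, where $v_0=v$. It requires
$$v_j\ge s_j+X_j\mathbf 1_{K\cup S}.$$
This holds for $j=0$, since $v\ge s=s_0+X_0$. After round $j$, property (b) gives
$$v_{j+1}\ge s_{j+1}+(2-\varepsilon')X_j\mathbf 1_S .$$
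Property (a) and the idempotence of $\pi$ give
$$v_{j+1}(y)\ge v(\pi y)-\varepsilon'(X_0+\dots+X_j)\ge v(\pi y)-3\varepsilon'X .$$
For $j<n$, the first inequality gives the requirement of round $j+1$ outside $K$. The second gives it on $K$, where $v(\pi y)\ge s+X$. For $j=n$, the second inequality is (a). The first gives (b), because $(2-\varepsilon')(1-3\varepsilon')\ge2-\varepsilon$. ∎

*Proof of Theorem 2.6.* Let $S$ be self-boosting at a reachable state $q$. By monotonicity its derivation can be repeated, so we may assume that its map is idempotent. Follow a path from $q_0$ to $q$ and apply (EXP) with $H=\emptyset$. This gives $(q_0,\emptyset)\vdash(q,\pi,S)$ for some $\pi$. Apply Lemma A.1 with $\varepsilon=1$, $s=N$ and $X=2^{(N/2)^{1/d}}$. The variables of $S$ reach the value $X$. ∎

## B Proof of Soundness

Choose the letters of a run so that, in each sum, the first summand has a value at least as large as the second. All runs in this appendix are nonempty and carry such letters. We abbreviate $P(F,a)$ to $P(a)$. The polynomials constructed below do not depend on $c$ or $F$.

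#### Types.

A *type* is a tuple $t=(q,q',G,r)$, where

- $G=(\pi,\lambda)$ is the graph of some path from $q$ to $q'$;
- $r:2^V\to2^V$ is monotone, and $(q,H)\vdash(q',\pi,r(H))$ for all $H$.

Put $g(H)=\pi^{-1}H\cup r(H)$. The product of two types with matching states has the composed graph and the function
$$H\mapsto\pi_2^{-1}r_1(H)\cup r_2(g_1(H)).$$
It is a type by Lemma 2.3, and its function $g$ is $g_2\circ g_1$. Let products with mismatched states be a zero element. This defines a finite semigroup $T$.

A run from $(q,v)$ to $(q',v')$ with graph $G$ *has type $(q,q',G,r)$ with bound $P$* if the following holds. For every $H$, and every $a\ge c$ that bounds $v$ outside $H$,
$$v'(y)\le v(\pi y)+P(a)\qquad\text{for all }y\notin r(H).$$
In that case $v'\le a+P(a)$ outside $g(H)$.

**Lemma B.1 (Steps and products).** A step with letter $\tau$ from $q$ to $q'$ has type $(q,q',G(\tau),r_\tau)$ with bound $a+F(a)$. If two consecutive runs have types $t_1,t_2$ with bound $P$, their concatenation has type $t_1t_2$ with bound $P(a)+P(a+P(a))$.

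*Proof.* Let $y\notin r_\tau(H)$. If its bound is $F(x)$, then $v(x)\le a$. If its bound is $x+z$, one of the summands is at most $a$, hence so is the smaller one, $v(z)$. The other bounds add at most $c\le a$. For the product, use the first type with $H$ and $a$, and the second with $g_1(H)$ and $a+P(a)$. ∎

The next lemma is the central step. Its bound does not depend on the number of iterations.

**Lemma B.2 (Stabilization).** For each idempotent type $t$ there is an idempotent type $t^\sharp$ with $tt^\sharp=t^\sharp t=t^\sharp$ and the following property. A concatenation of $m\ge2$ runs of type $t$ with bound $P$ has type $t^\sharp$ with a bound $P^\sharp$ that depends only on $P$ and $k$.

*Proof.* Let $t=(q,q,G,r)$. The map $\pi$ is idempotent, and $G$ determines the sets Down and Up. Idempotence of $t$ gives $g\circ g=g$ and $\pi^{-1}r(Y)\subseteq r(Y)$. The latter means that
$$y\notin r(Y)\ \Longrightarrow\ \pi y\notin r(Y).\tag{1}$$

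*Definition of $t^\sharp$.* For a set $K$ with $K=\pi^{-1}K$, let $\sigma(K)$ be the greatest fixed point of $S\mapsto r(K\cup S)$. Let $\mathrm{up}(K)$ be $\pi^{-1}\mathrm{Up}$ if $\mathrm{Down}\subseteq K$, and $\emptyset$ otherwise. Both are monotone in $K$. The tuple
$$t'=\bigl(q,\ q,\ G,\ H\mapsto\sigma(\pi^{-1}H)\cup\mathrm{up}(\pi^{-1}H)\bigr)$$
is a type. Indeed, apply (LIN) if $\mathrm{Down}\subseteq H$, and then (EXP) with $S=\sigma(\pi^{-1}H)$; the premise holds because $t$ is a type. Let $t^\sharp$ be the idempotent power of $tt't$. It has graph $G$ and satisfies $tt^\sharp=t^\sharp t=t^\sharp$. Write $r^\sharp,g^\sharp$ for its functions.

*What $t^\sharp$ boosts.* Fix $H$ and put $K=\pi^{-1}g^\sharp(H)$. A type with graph $G$ sends each set $Y$ to a superset of $\pi^{-1}Y$. So the preimage under $\pi$ of the current set can only grow along a product of such types.

From $t^\sharp=tt^\sharp$ we get $\pi^{-1}r(H)\subseteq r^\sharp(H)$ and
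$$\pi^{-1}H\subseteq\pi^{-1}g(H)\subseteq K.$$
Next, $t^\sharp=t^\sharp t^\sharp$ can be written $t^\sharp\,t''\,t'\,t$, where $t''$ has graph $G$. Evaluate this product on $H$. The factor $t'$ is applied to a set whose preimage contains $K$. It therefore boosts $\sigma(K)\cup\mathrm{up}(K)$ and leaves $K\cup\sigma(K)$ large. The last factor boosts $r(K\cup\sigma(K))=\sigma(K)$ and preserves $\mathrm{up}(K)$. Hence
$$\pi^{-1}r(H)\cup\sigma(K)\cup\mathrm{up}(K)\subseteq r^\sharp(H),\tag{2}$$
and in particular $\mathrm{up}(K)\subseteq K$.

Put $S'=r(g(H))$. Then $g(H)=g(g(H))\subseteq K\cup S'$, so $S'\subseteq r(K\cup S')$. Thus $S'\subseteq\sigma(K)$, and
$$g(H)\subseteq K\cup\sigma(K).\tag{3}$$

*The bound.* Let $v_0,\dots,v_m$ be the valuations at the boundaries of the $m$ runs. Let $a\ge c$ bound $v_0$ outside $H$. A variable in $\mathrm{Down}\setminus K$ is outside $H$ and decreases in each run. Therefore
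$$m\le a\qquad\text{or}\qquad\mathrm{Down}\subseteq K.\tag{4}$$

Put $S_0=V$ and $S_{j+1}=r(K\cup S_j)$. These sets decrease, and $S_j=\sigma(K)$ for $j\ge k$. Put $b_0=a+P(a)$ and $b_{j+1}=b_0+aP(b_j)$. We prove by induction on $j$ that
$$v_i(y)\le b_j\qquad(1\le i\le m,\ \ y\notin K\cup S_j).\tag{5}$$
For $j=0$ there is nothing to prove.

Assume (5) for $j$. In each run after the first, every variable outside $S_{j+1}$ exceeds the initial value of its source by at most $P(b_j)$. Let $y\notin S_{j+1}\cup\mathrm{up}(K)$. By (1), the fixed point $\pi y$ is also outside $S_{j+1}$. If $m\le a$, we add up the gains along the thread of $y$. Otherwise (4) gives $\mathrm{up}(K)=\pi^{-1}\mathrm{Up}$, so $\pi y\notin\mathrm{Up}$ and its value does not increase from one boundary to the next. In both cases,
$$v_i(y)\le v_1(\pi y)+aP(b_j)\qquad(2\le i\le m,\ \ y\notin S_{j+1}\cup\mathrm{up}(K)).\tag{6}$$

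Now let $y\notin K\cup S_{j+1}$. Then $y\notin\mathrm{up}(K)$, and $\pi y\notin K\cup S_{j+1}$. By (3), both $y$ and $\pi y$ lie outside $g(H)$, so their values in $v_1$ are at most $b_0$. Together with (6), this proves (5) for $j+1$.

Finally, let $y\notin r^\sharp(H)$. By (2), inequality (6) applies with $j=k$, and $\pi y\notin r(H)$. Hence
$$v_m(y)\le v_0(\pi y)+P(a)+aP(b_k).$$
Take $P^\sharp(a)=P(a)+aP(b_k)$. ∎

#### Factorization.

Let $P_0(a)=a+F(a)$. Let $P_{j+1}$ be the sum of $P_j$, of the product bound of Lemma B.1 for $P_j$, and of $P_j^\sharp$. A run has a type *at level $j$* if it has that type with bound $P_j$.

We use Simon's theorem [Sim90]. For a finite semigroup $T$ there is a number $h$ such that every nonempty sequence in $T$ is the sequence of leaves of an ordered tree of height at most $h$ of the following kind. Each inner node is labelled by the product of its children. It either has two children, or all its children have the same idempotent label.

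We also use two standard facts on finite semigroups. Recall that a $\mathcal J$-class consists of the elements generating a given two-sided ideal. First, there is a chain of ideals $T=I_0\supset\dots\supset I_n=\emptyset$ whose successive differences are $\mathcal J$-classes. Second, idempotents $e,f$ in the same $\mathcal J$-class with $ef=fe=f$ are equal. Consequently, for an idempotent type $t$,
$$t\in I_i\ \text{ and }\ t^\sharp\ne t\quad\Longrightarrow\quad t^\sharp\in I_{i+1}.\tag{7}$$

**Lemma B.3 (Bounded level).** Every run has a type at level $n(h+1)$.

*Proof.* We show by induction on $i$ that every run factors as $\rho_1\cdots\rho_p\,\rho'$, where each $\rho_l$ has a type $t_l\in I_i$ at level $j=i(h+1)$, and $\rho'$ is empty or has some type at level $j$. For $i=0$, cut the run into steps. For $i=n$, necessarily $p=0$, which is the lemma.

Take such a factorization for $i<n$. Call a segment $\rho_l\cdots\rho_{l'}$ *low* if it has a type in $I_{i+1}$ at level $j+h$.

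We claim that a segment with no low subsegment has a type at level $j+h$. Take a Simon tree for its sequence of types. By induction on height, each node of height $h'$ has its label as a type at level $j+h'$. For binary nodes this is Lemma B.1. For a node with idempotent label $t\in I_i$, Lemma B.2 gives the type $t^\sharp$. By (7), $t^\sharp=t$, since otherwise this node would be a low subsegment. This proves the claim.

Now let $l'$ be least such that some segment $\rho_l\cdots\rho_{l'}$ is low. The prefix $\rho_1\cdots\rho_{l-1}$ is empty or covered by the claim. Since $I_{i+1}$ is an ideal, $\rho_1\cdots\rho_{l'}$ has a type in $I_{i+1}$ at level $j+h+1$. Cut it off and repeat. When no low segment remains, the rest of the run, including $\rho'$, is empty or has a type at level $j+h+1$. ∎

*Proof of Theorem 2.7.* In a tame system, every derivation from $(q_0,\emptyset)$ has an empty boost. Otherwise, consider its first move with a nonempty boost $S$. This move is made at a position $(q,\emptyset)$ with $q$ reachable, so it is not (STEP). If it is (LIN), the same move is available at $(q,S)$. If it is (EXP), its premise is $(q,S)\vdash(q,\pi,S)$. In both cases $S$ is self-boosting, a contradiction.

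Take a run from $(q_0,v)$ with $v\le N$. Its type from Lemma B.3 therefore has $r(\emptyset)=\emptyset$. With $H=\emptyset$ and $a=N+c$, its final values are at most $N+P_{n(h+1)}(N+c)$. The same holds for its prefixes, and the clock bounds its length. ∎

## C Characterizations of FP and BFF

*Proof of Theorem 3.1.* For soundness, let $c$ bound the constants of the positive operators. Let $F$ be the sum of the length functions of the oracles and of polynomial bounds for the operators. Give $u$ a value bounding 1 and the lengths of the literals. The lengths of the variables along an execution then form a run of the abstraction.

By Theorem 2.7, the number of steps and all lengths are bounded by a second-order polynomial. Each step takes time polynomial in these lengths. So the program runs in polynomial time if it has no oracle. In general it computes a functional in BFF, by the Kapron–Cook theorem [KC96], which identifies BFF with second-order polynomial time.

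For completeness it suffices, by Theorem 2.6, to give programs with feasible abstractions. A function in FP is computed by building a polynomial time bound with nested countdown loops, and then simulating a Turing machine in one more countdown loop. The tape is updated by positive and subword operators. All abstract runs of this program are polynomial.

BFF is the closure of FP and the application functional under composition, addition of dummy arguments, and limited recursion on notation [KC96]. Application is one oracle call. Composition is sequencing, where each subprogram works on its own variables, initialized before each use. This preserves feasibility.

Finally, let $\Phi$ be defined by $\Phi(\epsilon)=\Phi_0$ and $\Phi(pb)=\Psi(pb,\Phi(p))$ for letters $b$, subject to $|\Phi(p)|\le|\Theta(p)|$. Other arguments are left implicit. The following program computes $\Phi(y)$.

```
p := ε;  r := Φ0;
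while (y ≠ ε) {
  p := append(p, hd(y));  y := tl(y);
  r := truncate(Ψ(p,r), Θ(p))
}
```

In any abstract run there are at most $N$ iterations, and $p\le N+cN$ since `append` is positive. The variable $r$ is always bounded by an output of the subprogram for $\Phi_0$ or $\Theta$. Hence all subprograms start on polynomially bounded values, and the abstraction is feasible. ∎

*Proof of Proposition 3.2.* We show that the abstraction is feasible. Statements outside loops are executed at most once, so it suffices to consider one outermost loop. We bound the variables of level at least $j$ by downward induction on $j$.

The typing rules of [HKMP24] forbid polynomial operators in loops, and bound a declassification by an expression of the outermost level. So an assignment to a variable of level at least $j$ produces a value bounded by $u$ or by a variable of level at least $j$, plus a constant number of increments. Increments are permitted here only if the innermost loop has level greater than $j$. In that case all enclosing loops have level greater than $j$, and their counters are polynomially bounded by the induction hypothesis. These increments are therefore executed polynomially often. Thus all variables, and with them all temporaries and loop counts, are polynomially bounded. ∎

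## D Complexity and Exact Declassification

The *rank* of an (EXP) move at $(q,H)$ with map $\pi$ is the number of fixed points of $\pi$ in $H$.

**Lemma D.1 (Nesting).** The conclusion of an (EXP) move of rank $\kappa$ has a derivation of depth at most $k+1-\kappa$.

*Proof.* We argue by induction on the depth of the premise. Let the premise consist of moves $\mu_1,\dots,\mu_n$ with maps $\pi_1,\dots,\pi_n$. Let $H_0=\pi^{-1}H\cup S$, and let $H_i$ be the set reached after $\mu_i$.

Let $B$ be the set of fixed points of $\pi$ in $H$, and put $B_i=\pi_{i+1}\circ\cdots\circ\pi_n(B)$. Then $B_0=B_n=B$ and $B_{i-1}=\pi_i(B_i)$, so every $B_i$ has $\kappa$ elements. Moreover,
$$B_i\subseteq(\pi_1\circ\cdots\circ\pi_i)^{-1}B\subseteq H_i .$$
If $\mu_i$ is an (EXP) move, then $\pi_i$ is idempotent, so $B_{i-1}$ consists of fixed points of $\pi_i$. Hence $\mu_i$ has rank at least $\kappa$.

If all these ranks exceed $\kappa$, the induction hypothesis gives a premise of depth at most $k-\kappa$, and we are done.

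Otherwise some $\mu_i$ has rank $\kappa$. Then $\pi_i^{-1}H_{i-1}=\pi_i^{-1}B_{i-1}$. So $\mu_i$ is already a move at the set $B_{i-1}$, with the same premise and rank, and it leads to $H_i$. We can now dispense with the outer (EXP), as follows.

Starting from $H$, follow a plain path with map $\pi_1\circ\cdots\circ\pi_{i-1}$, given by erasure (the empty path if $i=1$). This reaches a superset of $B_{i-1}$. Continue with $\mu_i,\dots,\mu_n$, reaching a superset of $H_n\supseteq H_0$. Then perform $\mu_1,\dots,\mu_n$ once more. The total map is $\pi\circ\pi=\pi$, and the boost contains $S$. By the induction hypothesis and monotonicity, each (EXP) move used here can be replaced by a derivation of depth at most $k+1-\kappa$. ∎

*Proof of Theorem 2.8.* By Theorems 2.6 and 2.7, we have to decide tameness. There are $|Q|^2\,2^{O(k\log k)}$ judgments, and similarly many triples formed by the endpoints and the graph of a path. Saturating these sets under composition and the rules gives the time bound.

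For the space bound, guess a reachable state, a set $S$, and a derivation, one move at a time. Store only the initial and current positions and the accumulated map and boost. The cycle of a (LIN) move is guessed letter by letter, storing only its graph. The premise of an (EXP) move is checked recursively. By Lemma D.1, recursion depth $k+1$ suffices. Savitch's theorem gives membership in PSPACE.

For hardness, we reduce from the emptiness of an intersection of deterministic finite automata, which is PSPACE-complete [Koz77]. Take one variable $p$ for each automaton state, and variables $x,u,m,l$. Write $p\cdot\alpha$ for the successor of $p$ on the symbol $\alpha$. The transitions are:

- $q_0\to q_1$, with $m:=m-1$ and $l:=u$, and with $p:=x$ for accepting $p$ and $p:=u$ for all other $p$;
- for each symbol $\alpha$, a loop at $q_1$ with $l:=l-1$ and $p:=p\cdot\alpha$ for all $p$;
- a loop at $q_2$ with $x:=x+c$ and $p:=p-1$ for every initial state $p$;
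- $q_1\to q_2$ and $q_2\to q_0$, which keep all values.

After the symbols $\alpha_1,\dots,\alpha_j$, the variable of an initial state is a copy of $x$ if its automaton accepts $\alpha_j\cdots\alpha_1$, and a copy of $u$ otherwise. If the intersection is empty, the loop at $q_2$ runs at most $N$ times in each round, and the system is feasible. Otherwise, for large $N$, the value of $x$ can be doubled in each of $N$ rounds. ∎

*Proof of Theorem 2.9.* We reduce from the infinite Post correspondence problem, which is undecidable [Ruo85]. An instance is a finite list of pairs $(U_i,W_i)$ of nonempty words, which we may take over $\{1,2\}$. It asks for an infinite index sequence with $U_{i_1}U_{i_2}\cdots=W_{i_1}W_{i_2}\cdots$.

*Encoding.* Put $\mathrm{val}(w)=\sum_jw_j4^{-j}$. Distinct words have distinct values. If two words first differ at position $j$, their values differ by at least $4^{-j}/3$. For a nonempty finite index sequence with concatenations $U$ and $W$, call $|\mathrm{val}(U)-\mathrm{val}(W)|$ its *gap*.

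If there is a solution, the gaps of its prefixes tend to 0. Suppose there is none. By König's lemma there is an $L$ such that, for every sequence of length $L$, the words $U$ and $W$ differ at a common position. Longer sequences inherit this difference. Each of the finitely many shorter sequences has $U\neq W$, since otherwise it could be repeated forever. So all gaps are at least some $\gamma>0$.

*Gadgets.* Let $u$ be read-only, and write $*$ for a loop. The fragment
$$y:=u;\ \ w:=x;\ \ (w:=w-1;\ y:=y+z)^*$$
always gives $y\le N+xz$, and can give $y\ge xz$. The fragment
$$\begin{aligned}&w:=x;\ \ m:=x;\ \ h:=u;\\&\bigl(w:=w-1;\ \ e:=u;\ \ (w:=w-1;\ e:=e+c)^*;\ \ m:=\min(m,e);\ \ h:=h+c\bigr)^*;\\&y:=\min(m,h)\end{aligned}$$
computes square roots. Suppose its outer loop runs $j\ge 1$ times and its shortest inner loop runs $i$ times. Then $ij\le x$, so $y\le N+c\sqrt x$; this bound also holds for $j=0$. If $c,u\ge2$ and $x\ge1$, taking $j$ and all inner counts equal to $\lfloor\sqrt x/2\rfloor$ gives $y\ge\sqrt x$.

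Write $\lg x=\log\max(x,1)$ and $\nu=\log(N+c+1)$. For fixed dyadic $\alpha,\beta\ge0$, composing these fragments gives a terminating gadget $y\approx x^\alpha z^\beta$. Its cost is polynomial in $x,z,N,c$. It always gives $\lg y\le\alpha\lg x+\beta\lg z+O(\nu)$. If $c,u\ge2$ and $x,z\ge1$, it can give $y\ge x^\alpha z^\beta$.

*The system.* It performs rounds, each of which decrements a counter. A round first sets $a,b:=u$ and $\bar a,\bar b:=x$. It then chooses indices one or more times, each time decrementing a fresh copy of $u$. For the index $i$, with $\theta=4^{-|U_i|}$, it performs
$$a\approx x^{\mathrm{val}(U_i)}\,a^{\theta},\qquad\bar a\approx x^{1-\mathrm{val}(U_i)-\theta}\,\bar a^{\theta},$$
and likewise for $b,\bar b$ with $W_i$. All exponents are nonnegative. The round ends with $x\approx u\cdot\min(a\bar b,\ \bar ab)$.

Let $U,W$ be the concatenations for the chosen indices, in reverse order, and let $\eta$ be their gap. The variables $a,\bar a,b,\bar b$ track $x$ raised to the powers $\mathrm{val}(U)$, $1-\mathrm{val}(U)$, $\mathrm{val}(W)$ and $1-\mathrm{val}(W)$. Since each update multiplies the previous error by at most $1/4$, the errors in the logarithms remain $O(\nu)$. So the new value $x'$ always satisfies
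$$\lg x'\le(1-\eta)\lg x+O(\nu).$$
If $c\ge2$, $x\ge1$, and $u=N\ge2$ is at least the number of indices, a round can achieve $x'\ge Nx^{1-\eta}$.

If the instance has no solution, then $\eta\ge\gamma$ in every round. Hence $\lg x=O(\nu)$ throughout, and the system is feasible.

If it has a solution, then for any $\eta_0\in(0,1)$ some fixed sequence has gap at most $\eta_0$. Start with all values equal to a large $N$ and $c=2$, and use this sequence for $\lceil1/\eta_0\rceil$ rounds. This gives $x\ge N^{1/(2\eta_0)}$. Since $\eta_0$ is arbitrary, the system is not feasible. ∎
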